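\documentclass[aps,pra,preprint,amsmath,amssymb,amsfonts]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\Large\bf Sharp Uncertainty Relations in the Product Form}
\centerline{\Large\bf for $N$ Observables}
\vspace{4ex}
\begin{center}
\begin{minipage}{5in}
\centerline{\large Abstract}\vspace{2ex}
We prove a sharp family of weighted uncertainty relations for the product of the variances of $N$ observables. Weight zero gives the Callebaut and Milne bounds of Huang, Zhang and Jing. Weight one gives
$\prod_j(\Delta A_j)^{N-1}\geq N^{-N/2}\prod_{j<k}|\langle[A_j,A_k]\rangle|$,
with the best constant for every $N$. We find all cases of equality, and the best constant for each fixed mixed state in finite dimension. We also show that if all commutator expectations are bounded away from zero, the geometric mean of the variances grows at least like $\ln N$, and that this order is optimal.
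\end{minipage}
\end{center}

\section{Introduction}

Uncertainty relations limit how sharply incompatible observables can be prepared together. They are also working tools of quantum information, for instance in entanglement detection \cite{guhne} and cryptography \cite{coles}. They can be written with entropies or with sums or products of variances; see \cite{coles,zoo} for surveys. This note concerns products.

Heisenberg's principle \cite{heis} for position and momentum was extended by Robertson \cite{rob} to any two observables:
\begin{equation}\label{rob}
\Delta A\,\Delta B\geq\tfrac12|\langle[A,B]\rangle| .
\end{equation}
Here $\langle A\rangle=\tr\rho A$, $\bar A=A-\langle A\rangle I$ and $(\Delta A)^2=\langle\bar A^2\rangle$. Schr\"odinger \cite{sch} added the covariance:
\begin{equation}\label{sch}
(\Delta A)^2(\Delta B)^2\geq|\langle\bar A\bar B\rangle|^2
=\tfrac14|\langle[A,B]\rangle|^2+\tfrac14\langle\{\bar A,\bar B\}\rangle^2 .
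\end{equation}

For a pure state, let $\alpha_l$ and $\beta_l$ be the coordinates of $\bar A|\Psi\rangle$ and $\bar B|\Psi\rangle$ in an orthonormal basis. Following Mondal, Bagchi and Pati \cite{mbp}, Huang, Zhang and Jing \cite{hzj} showed that the Callebaut and Milne expressions
\begin{equation}\label{hzj}
\sum_l|\alpha_l|^{1+\mu}|\beta_l|^{1-\mu}\sum_l|\alpha_l|^{1-\mu}|\beta_l|^{1+\mu},
\qquad
\sum_l(|\alpha_l|^2+|\beta_l|^2)\sum_l\frac{|\alpha_l|^2|\beta_l|^2}{|\alpha_l|^2+|\beta_l|^2},
\end{equation}
with $0\le\mu\le1$, lie between the two sides of (\ref{sch}). Related refinements are given in \cite{xiao}. For mixed states, Hayashi \cite{hay} replaced $|\langle[A,B]\rangle|$ in (\ref{sch}) by $\tr|\sqrt\rho[A,B]\sqrt\rho|$. Kimura, Mayumi and Yamashita \cite{kmy} found the best constant in (\ref{rob}) for a fixed state, and terms involving norms of the commutator are added in \cite{kmolc,ykmk}.

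Less is known for $N$ observables. Robertson's determinant bound \cite{rob34} vanishes for odd $N$, and the relation of Qin, Fei and Li-Jost \cite{qfl} has variances and covariances on its right-hand side. Kechrimparis and Weigert obtained the sharp relation for a canonical triple \cite{kw} and studied $N$ quadratures of one mode, including regular polygons \cite{kw2}. Dodonov \cite{dod} gave covariance-free relations for three and four arbitrary observables, and general matrix inequalities appear in \cite{bha}. The direct analogue of (\ref{rob}) is
\begin{equation}\label{cN}
\prod_{j=1}^N(\Delta A_j)^{N-1}\geq c_N\prod_{j<k}|\langle[A_j,A_k]\rangle| .
\end{equation}
Multiplying (\ref{rob}) over all pairs gives (\ref{cN}) with the constant $2^{-N(N-1)/2}$. The best value $c_3=3^{-3/2}$ follows from \cite{kw,dod}. To our knowledge the best value for general $N$ has not been determined.

Our aim is a sharp family of relations that starts from any bounds for pairs, such as (\ref{hzj}), and ends at (\ref{cN}) with the best constant $c_N=N^{-N/2}$. We then treat mixed states and uniformly incompatible observables.

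\section{Generalized Uncertainty Relations}

Fix a state $\rho$ and observables $A_1,\dots,A_N$, $N\geq2$, whose variances $V_j=(\Delta A_j)^2$ are finite and positive. Put
$$
\Gamma_{jk}=\langle\bar A_j\bar A_k\rangle,\qquad
S_{jk}=|\Gamma_{jk}|^2,\qquad
C_{jk}=|\langle[A_j,A_k]\rangle|=2|\im\Gamma_{jk}| .
$$
The matrix $\Gamma$ is the Gram matrix of the Hilbert--Schmidt operators $\bar A_j\sqrt\rho$, and we take this as its definition for unbounded observables. It is positive semidefinite and $\Gamma_{jj}=V_j$. We shall often use the Schur product theorem: entrywise powers of a positive semidefinite matrix are positive semidefinite.

A \emph{pair bound} is any number $L_{jk}$ with
$$
S_{jk}\leq L_{jk}\leq V_jV_k .
$$
Schr\"odinger's bound, both expressions in (\ref{hzj}) and Hayashi's bound are examples. Write $q(\lambda)=1+\lambda+\dots+\lambda^{N-1}$ and $\zeta=e^{2\pi i/N}$.

\begin{theorem}\label{t1}
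For any pair bounds $L_{jk}$ and any weight $\lambda\in[0,1]$,
\begin{equation}\label{main}
\prod_{j=1}^NV_j^{N-1}\geq\mathcal B(\lambda):=\frac1{q(\lambda)^N}\prod_{j<k}\left[\lambda C_{jk}^2+\frac{(L_{jk}-\lambda S_{jk})^2}{L_{jk}}\right],
\end{equation}
where a factor with $L_{jk}=0$ is read as $0$. In particular,
\begin{equation}\label{comm}
\prod_{j=1}^N(\Delta A_j)^{N-1}\geq N^{-N/2}\prod_{j<k}|\langle[A_j,A_k]\rangle| .
\end{equation}
Equality holds in (\ref{main}) with $\lambda>0$, or in (\ref{comm}), if and only if, after relabelling the observables,
\begin{equation}\label{poly}
\bar A_j\sqrt\rho=\pm\,\Delta A_j\,e^{i\pi j/N}\,\xi,\qquad j=1,\dots,N,
\end{equation}
for one operator $\xi$ and some choice of signs.
\end{theorem}

Condition (\ref{poly}) holds for the qubit observables $A_j=\cos(\pi j/N)\sigma_x+\sin(\pi j/N)\sigma_y$ in the state with $\sigma_z=1$. So (\ref{main}) is sharp for every $N$ and $\lambda$. The proof rests on the following matrix inequality.

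\begin{lemma}\label{l1}
Let $H$ be a positive semidefinite complex $N\times N$ matrix with unit diagonal, and let $0<\lambda\leq1$. Then
\begin{equation}\label{key}
\prod_{j<k}|1-\lambda H_{jk}|^2\leq q(\lambda)^N .
\end{equation}
Equality holds if and only if $H_{jk}=\zeta^{k-j}$ after a permutation of the indices.
\end{lemma}

When $H$ has rank one, (\ref{key}) is an inequality for points on a circle. That case is Schur's inequality for $\lambda=1$. For other weights it is a form of Cassels' inequality, recently proved without restriction on the parameter by Ouna\"ies \cite{oun}, who also starts from an additive inequality. We need arbitrary rank. We use the linear programming method for energy minimization \cite{yudin,ck}, with an auxiliary function that is harmonic, so that its sign on the circle determines its sign in the disc.

{\bf Proof of Lemma \ref{l1}}: All entries of $H$ lie in the closed unit disc. For $0<t<1$ and $|w|\leq1$ put
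$$
P_t(w)=\re\frac{1+tw}{1-tw}=1+2\sum_{m\geq1}t^m\,\re w^m .
$$
We first prove that
\begin{equation}\label{add}
\sum_{j\neq k}P_t(H_{jk})\geq\sum_{j\neq k}P_t(\zeta^{k-j}).
\end{equation}
Define
$$
f=\sum_{|l|<N}(N-|l|)\,t^{-l},\qquad
b_m=\frac1f\sum_{|l|<N}(N-|l|)\,t^{|m-l|}\quad(m\in\mathbb Z).
$$
Then $b_{-m}=b_m>0$. Since $t^{|m-l|}\leq t^{m-l}$, we have $b_m\leq t^m$ for $m\geq0$, with equality for $m\geq N-1$. Hence
$$
R(w)=b_0+2\sum_{m\geq1}b_m\,\re w^m
$$
is harmonic for $|w|<1/t$, and
\begin{equation}\label{split}
P_t(w)=a_0+2\sum_{m=1}^{N-2}a_m\,\re w^m+R(w),\qquad a_m=t^m-b_m\geq0 .
\end{equation}

On the unit circle, $P_t(w)=\sum_{m\in\mathbb Z}t^{|m|}w^m>0$ and $|1+w+\dots+w^{N-1}|^2=\sum_{|l|<N}(N-|l|)w^l$. Multiplying these two series gives
$$
R(w)=f^{-1}P_t(w)\,|1+w+\dots+w^{N-1}|^2\qquad(|w|=1).
$$
By the minimum principle, $R>0$ in the open disc. Thus $R\geq0$ on the closed disc, and its zeros there are exactly $\zeta,\dots,\zeta^{N-1}$.

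The numbers $s_m=\sum_{j,k}(H_{jk})^m$ are nonnegative by the Schur product theorem. Summing (\ref{split}) over all entries of $H$ gives
\begin{equation}\label{sum}
\sum_{j,k}P_t(H_{jk})=a_0N^2+NR(1)+2\sum_{m=1}^{N-2}a_ms_m+\sum_{j\neq k}R(H_{jk}).
\end{equation}
The last two sums are nonnegative, and both vanish for $H_{jk}=\zeta^{k-j}$. The diagonal terms on the left do not depend on $H$, so (\ref{add}) follows.

If some off-diagonal entry has $\lambda H_{jk}=1$, then (\ref{key}) holds strictly. Otherwise we integrate $\partial_t\ln|1-tw|=(1-P_t(w))/(2t)$ and use $\prod_{j<k}|1-\lambda\zeta^{k-j}|^2=q(\lambda)^N$. This gives
$$
\ln\frac{q(\lambda)^N}{\prod_{j<k}|1-\lambda H_{jk}|^2}
=\int_0^\lambda\sum_{j\neq k}\left[P_t(H_{jk})-P_t(\zeta^{k-j})\right]\frac{dt}{2t}\geq0,
$$
which is (\ref{key}).

Equality in (\ref{key}) forces equality in (\ref{add}) for some $t\in(0,1)$. By (\ref{sum}), every off-diagonal entry of $H$ is then an $N$th root of unity different from $1$. So $H$ is the Gram matrix of mutually proportional unit vectors, and $H_{jk}=\bar z_jz_k$ with $z_k=H_{1k}$. The $z_k$ are $N$ distinct $N$th roots of unity, which gives the stated form. The converse is the product formula just used. $\Box$

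{\bf Proof of Theorem \ref{t1}}: For $\lambda=0$ the claim is $\prod_{j<k} V_jV_k\geq\prod_{j<k}L_{jk}$. Let $\lambda>0$. The matrix $G_{jk}=\Gamma_{jk}/\sqrt{V_jV_k}$ is positive semidefinite with unit diagonal, and so is $H_{jk}=(G_{jk})^2$. For any complex $z$,
$$
|1-\lambda z^2|^2=4\lambda(\im z)^2+(1-\lambda|z|^2)^2 .
$$
Taking $z=G_{jk}$, we get
\begin{equation}\label{ident}
V_jV_k\,|1-\lambda H_{jk}|^2=\lambda C_{jk}^2+\frac{(V_jV_k-\lambda S_{jk})^2}{V_jV_k}.
\end{equation}
The function $L\mapsto(L-\lambda S)^2/L$ is nondecreasing for $L\geq\lambda S$. Hence (\ref{ident}) is at least the corresponding factor in (\ref{main}). Multiplying over $j<k$ and applying Lemma \ref{l1} proves (\ref{main}). The choice $\lambda=1$, $L_{jk}=S_{jk}$ gives (\ref{comm}).

Equality requires equality in Lemma \ref{l1}, so $(G_{jk})^2=\zeta^{k-j}$ after relabelling. The unit vectors $\bar A_j\sqrt\rho/\Delta A_j$ are then proportional, and their phases are $\pi j/N$ modulo $\pi$, up to a common phase. This is (\ref{poly}). Conversely, (\ref{poly}) gives $S_{jk}=L_{jk}=V_jV_k$ and $H_{jk}=\zeta^{k-j}$, so every step is an equality. $\Box$

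{\bf Remark 1.} We have $\mathcal B(0)=\prod_{j<k}L_{jk}$. With the choices (\ref{hzj}) and $N=2$, this is the bound of \cite{hzj} in a given basis. So $\max_\lambda\mathcal B(\lambda)$ is never weaker than the product of the pair bounds. Differentiating $\ln\mathcal B$ at $\lambda=0$ shows that it is strictly stronger whenever all $L_{jk}>0$ and
\begin{equation}\label{crit}
\sum_{j<k}\frac{C_{jk}^2-2S_{jk}}{L_{jk}}>N .
\end{equation}

There is no gain for $N=2$. For a pair in a pure state in finite dimension, no bound can exceed those of \cite{hzj} once they are optimized over bases, because they become identities. To see this, let $\alpha=\bar A|\Psi\rangle$ and $\beta=\bar B|\Psi\rangle$. The Hermitian operator $|\alpha\rangle\langle\alpha|/(\Delta A)^2-|\beta\rangle\langle\beta|/(\Delta B)^2$ is traceless, so its diagonal vanishes in the discrete Fourier transform of an eigenbasis. In that basis $|\beta_l|=|\alpha_l|\Delta B/\Delta A$, and both expressions in (\ref{hzj}) equal $(\Delta A)^2(\Delta B)^2$.

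{\bf Remark 2.} Taking $L_{jk}=V_jV_k$ and using $S_{jk}\leq V_jV_k$ gives a sharp family without covariances:
\begin{equation}\label{free}
\prod_{j<k}\left[(1-\lambda)^2+\lambda\frac{C_{jk}^2}{V_jV_k}\right]\leq q(\lambda)^N .
\end{equation}
It remains informative when some commutator expectations vanish. Its first order in $\lambda$ is $\sum_{j<k}C_{jk}^2/(V_jV_k)\leq N^2$, which for $N=3$ is Dodonov's product relation \cite{dod}. Combined with the inequality of arithmetic and geometric means, this quadratic bound gives (\ref{cN}) with a constant of $\sqrt{(N-1)/2N}$ per pair, which tends to $1/\sqrt2$. Robertson's relation gives $1/2$ per pair. The sharp value in (\ref{comm}) is $N^{-1/(N-1)}$, which tends to $1$.

The proof of (\ref{comm}) applies to any positive semidefinite matrix with diagonal $V_1,\dots,V_N$. For mixed states we can optimize over such matrices.

\begin{theorem}\label{t2}
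Let the Hilbert space be finite dimensional. For every Hermitian $Y$ with $-I\leq Y\leq I$,
\begin{equation}\label{Y}
\prod_{j=1}^N(\Delta A_j)^{N-1}\geq N^{-N/2}\prod_{j<k}\left|\tr\left(Y\sqrt\rho\,[A_j,A_k]\sqrt\rho\right)\right| .
\end{equation}
If the largest and smallest eigenvalues of $\rho$ are $p_+>p_-$, then
\begin{equation}\label{spec}
\prod_{j=1}^N(\Delta A_j)^{N-1}\geq N^{-N/2}\left(\frac{p_++p_-}{p_+-p_-}\right)^{N(N-1)/2}\prod_{j<k}|\langle[A_j,A_k]\rangle| .
\end{equation}
The constant in (\ref{spec}) is the best possible for each such $\rho$ and each $N$.
\end{theorem}

{\bf Proof}: Put $X_j=\bar A_j\sqrt\rho$, $Y_\pm=(I\pm Y)/2\geq0$ and
$$
\Gamma^Y_{jk}=\tr(Y_+X_j^\dagger X_k)+\tr(Y_-X_k^\dagger X_j)
=\re\Gamma_{jk}+\tfrac12\tr\left(Y\sqrt\rho\,[A_j,A_k]\sqrt\rho\right).
$$
This is a Gram matrix plus the transpose of a Gram matrix, so it is positive semidefinite. Its diagonal is $V_1,\dots,V_N$, and the last term is purely imaginary. The proof of (\ref{comm}), applied to $\Gamma^Y$, gives (\ref{Y}).

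Let $\kappa=(p_++p_-)/(p_+-p_-)$. If $p_-=0$, then (\ref{spec}) is (\ref{comm}). Otherwise take
$$
Y=\kappa I-\frac{2p_+p_-}{p_+-p_-}\,\rho^{-1},
$$
whose eigenvalues lie in $[-1,1]$. Commutators are traceless, so $\tr(Y\sqrt\rho[A_j,A_k]\sqrt\rho)=\kappa\langle[A_j,A_k]\rangle$. This proves (\ref{spec}).

For sharpness, let $|\pm\rangle$ be unit eigenvectors of $\rho$ for $p_\pm$, and let
$$
A_j=e^{i\pi j/N}|+\rangle\langle-|+e^{-i\pi j/N}|-\rangle\langle+| .
$$
Then $V_j=p_++p_-$ and $C_{jk}=(p_+-p_-)|1-\zeta^{k-j}|$. Since $\prod_{j<k}|1-\zeta^{k-j}|=N^{N/2}$, equality holds in (\ref{spec}). $\Box$

For $N=2$, (\ref{spec}) is the theorem of \cite{kmy}, and the maximum of (\ref{Y}) over $Y$ is Hayashi's relation without its covariance term.

In the extremal family (\ref{poly}), neighbouring observables have small commutator expectations. Suppose instead that $C_{jk}\geq\gamma$ for all pairs. Then (\ref{comm}) bounds the geometric mean of the variances by $\gamma N^{-1/(N-1)}$, which stays below $\gamma$. The next result shows that this mean must in fact diverge. Let
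$$
e_N=\frac1N\sum_{l=1}^N\left|\cot\frac{(2l-1)\pi}{2N}\right|=\frac2\pi\ln N+O(1).
$$

\begin{theorem}\label{t3}
Let $\gamma>0$.

(a) If $C_{jk}\geq\gamma$ for all $j\neq k$, then
\begin{equation}\label{kraft}
\sum_{j=1}^N\frac1{\cosh(2\pi V_j/\gamma)}\leq1
\end{equation}
and
\begin{equation}\label{log}
\prod_{j=1}^NV_j\geq\frac{\gamma^2}4\left(\frac\gamma{2\pi}\right)^{N-2}\prod_{j=3}^N\mathrm{arccosh}\,j .
\end{equation}

(b) If $C_{jk}=\gamma$ for all $j\neq k$, then $\prod_jV_j\geq(\gamma e_N/2)^N$, and equality is attained for every $N$.

Consequently, under the hypothesis of (a), the infimum of $(\prod_jV_j)^{1/N}$ lies between $(1-o(1))\frac\gamma{2\pi}\ln N$ and $(1+o(1))\frac\gamma\pi\ln N$.
\end{theorem}

Part (a) uses an extremal function of Logan \cite{logan}. Part (b) is a weighted version of the theorem that transitive tournaments have the least skew energy \cite{dlss}. It extends the triple relation of \cite{kw}, where $e_3=2/\sqrt3$, to any number of pairwise canonical observables.

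{\bf Proof}: (a) Write $\Gamma_{jk}=x_{jk}+iy_{jk}$ and $\tau=2\pi/\gamma$. For $0\leq s\leq1$, the matrix $(x_{jk}+isy_{jk})$ is a convex combination of $\Gamma$ and $\Gamma^T$, so it is positive semidefinite. By the power series of $\cosh$ and the Schur product theorem, so is the matrix with entries $\cosh(\tau x_{jk}+is\tau y_{jk})-1$. Taking real parts, we get for all real $m_1,\dots,m_N$
\begin{equation}\label{cosh}
\sum_{j,k}m_jm_k\cosh(\tau x_{jk})\cos(s\tau y_{jk})\geq\Big(\sum_jm_j\Big)^2 .
\end{equation}
Average this over $s\in[0,1]$ with the probability density $\frac\pi2\sin\pi s$. The cosine becomes $g(2y_{jk}/\gamma)$, where
$$
g(u)=\frac\pi2\int_0^1\sin(\pi s)\cos(\pi su)\,ds=\frac{\cos^2(\pi u/2)}{1-u^2}.
$$
We have $g(0)=1$ and $g(u)\leq0$ for $|u|\geq1$. Also $|2y_{jk}/\gamma|=C_{jk}/\gamma\geq1$ for $j\neq k$. So for $m_j\geq0$ the off-diagonal terms are nonpositive, and
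$$
\sum_jm_j^2\cosh(\tau V_j)\geq\Big(\sum_jm_j\Big)^2 .
$$
The choice $m_j=1/\cosh(\tau V_j)$ gives (\ref{kraft}).

Order the variances so that $V_1\leq\dots\leq V_N$. The first $j$ terms of (\ref{kraft}) give $\cosh(\tau V_j)\geq j$. We use this for $j\geq3$, together with $V_1V_2\geq\gamma^2/4$ from (\ref{rob}), and obtain (\ref{log}).

(b) Now $\im\Gamma=\frac\gamma2K$, where $K$ is skew-symmetric with off-diagonal entries $\pm1$. Let $D=\mathrm{diag}(1/\Delta A_j)$, $G=D\Gamma D$ and $v=(\prod_jV_j)^{1/N}$, and let $\|\cdot\|_1$ be the trace norm. Since $i\gamma DKD=G-G^T$, with $G$ and $G^T$ positive semidefinite of trace $N$,
\begin{equation}\label{tn}
\gamma\|DKD\|_1\leq2N .
\end{equation}

A principal minor of $K$ of odd order vanishes. One of even order is the square of a Pfaffian, which is a sum of an odd number of terms $\pm1$, so this minor is at least $1$. Let $T$ be the skew-symmetric matrix with $T_{jk}=1$ for $j<k$. Its principal Pfaffians all equal $1$, by induction and expansion along the first row. For $t>0$, the inequality of arithmetic and geometric means now gives
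$$
\det(I+tDKD)\geq\sum_{\substack{J\subseteq\{1,\dots,N\}\\ |J|\ \mathrm{even}}}t^{|J|}\prod_{j\in J}V_j^{-1}
\geq\sum_m\binom N{2m}\left(\frac tv\right)^{2m}=\det\left(I+\frac tvT\right).
$$
Every real skew-symmetric $M$ satisfies Coulson's formula
$$
\|M\|_1=\frac2\pi\int_0^\infty\ln\det(I+tM)\,\frac{dt}{t^2},
$$
because a pair of eigenvalues $\pm i\nu$ contributes $\int_0^\infty t^{-2}\ln(1+\nu^2t^2)\,dt=\pi|\nu|$. Hence $\|DKD\|_1\geq\|T\|_1/v$. From $\det(I+tT)=\frac12[(1+t)^N+(1-t)^N]$, the eigenvalues of $T$ are $i\cot\frac{(2l-1)\pi}{2N}$ for $l=1,\dots,N$. So $\|T\|_1=Ne_N$, and (\ref{tn}) gives $v\geq\gamma e_N/2$.

For equality, choose vectors $|a_j\rangle$ whose Gram matrix is the positive semidefinite matrix $\frac\gamma2(|iT|+iT)$, where $|iT|=(T^TT)^{1/2}$ is real. Take a state $|0\rangle$ orthogonal to them and put
\begin{equation}\label{real}
A_j=|a_j\rangle\langle0|+|0\rangle\langle a_j| .
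\end{equation}
Then $\Gamma_{jk}=\langle a_j|a_k\rangle$, so $C_{jk}=\gamma$ for $j\ne k$. The arithmetic mean of the variances is $\gamma e_N/2$. Thus $v\leq\gamma e_N/2$, and equality holds.

The last assertion follows from this example and from (\ref{log}), since $(\prod_{j=3}^N\mathrm{arccosh}\,j)^{1/N}=(1+o(1))\ln N$. $\Box$

{\bf Example:} We compare Theorem \ref{t1} with (\ref{hzj}) for a three-level system in the state $|0\rangle$, using the basis $|0\rangle,|1\rangle,|2\rangle$. Take the observables (\ref{real}) with
$$
|a_1\rangle=|1\rangle,\qquad
|a_2\rangle=\frac{i|1\rangle+\sqrt2\,|2\rangle}{\sqrt3},\qquad
|a_3\rangle=\frac{-i|1\rangle+\sqrt2\,e^{i\pi/3}|2\rangle}{\sqrt3}.
$$
Then $V_j=1$, $S_{jk}=1/3$ and $C_{jk}^2=4/3$. For every $\mu\in[0,1)$ the Callebaut bounds are $L_{12}=L_{13}=1/3$ and $L_{23}=1$, so
$$
\mathcal B(\lambda)=\frac{(1+\lambda)^4(1+\lambda/3)^2}{9(1+\lambda+\lambda^2)^3}.
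$$
Schr\"odinger's relation gives the lower bound $1/27$. The Callebaut bounds, like those of \cite{mbp}, give $\mathcal B(0)=1/9$. Theorem \ref{t1} gives $\mathcal B(1/2)=1/7$. The Milne bounds are $1/2$, $1/2$ and $1$. For them the left-hand side of (\ref{crit}) is $10/3>3$, so their product is strictly improved as well.

The gain can grow exponentially in $N^2$. Take orthonormal vectors $|jk\rangle$, $j<k$, orthogonal to $|0\rangle$, and
$$
|a_j\rangle=\frac1{\sqrt{N-1}}\Big(\sum_{k>j}|jk\rangle+i\sum_{k<j}|kj\rangle\Big).
$$
In this basis the Callebaut bounds with $\mu<1$ are $L_{jk}=S_{jk}=C_{jk}^2/4=(N-1)^{-2}$. Hence $\mathcal B(1)/\mathcal B(0)=2^{N(N-1)}/N^N$.

\section{Conclusions}

We have embedded the product-form bounds of \cite{hzj}, and every other refinement of Schr\"odinger's relation, in a sharp weighted family for $N$ observables. The family gives the best constant in the $N$-observable Robertson relation (\ref{cN}), both over all states and for each finite-dimensional state that is not maximally mixed. For uniformly incompatible observables we have found the optimal order $\ln N$. The leading constant in Theorem \ref{t3}(a) is determined only up to a factor of two. We do not know whether the bound in part (b) persists under the weaker hypothesis $C_{jk}\geq\gamma$.

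\end{document}
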